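\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\s}{\subseteq}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\git}{/\mkern-5mu/}
\newcommand{\red}{/\mkern-5mu/\mkern-5mu/}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
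\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Minimal degenerations of hyperk\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Transversally to a stratum of a singular hyperk\"ahler quotient, the closure of an adjacent stratum is a union of cones with isolated singularities. We classify these cones in every quaternionic dimension $c\ge100$, with no restriction on the compact group. Up to normalization and free finite quotients, they are flat spaces, weighted circle reductions, and four series of $\Sp(1)$ reductions. In particular, we find all compact $3$-Sasakian manifolds of dimension at least $399$ obtained by reducing a sphere, and show that they have $b_2\le1$. The proof uses the holomorphic local normal form to pass to a linear action. For all $c\ge2$, we show that this action can be chosen free away from the null cone.
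\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The quotient $M\red K$ of a hyperk\"ahler manifold by a compact group is partitioned by orbit types into hyperk\"ahler manifolds \cite{DS}. When the action extends to $K_\C$, Mayrand \cite{May} proved that this partition is a stratification, and that the quotient is locally biholomorphic to a complex-symplectic reduction of a vector space. One can then ask which singularities join two adjacent strata.

For nilpotent cones, this is the problem of minimal degenerations, solved by Kraft--Procesi \cite{KP} in the classical types and by Fu--Juteau--Levy--Sommers \cite{FJLS} in the exceptional ones. For hyperk\"ahler quotients, it asks for all possible labels on the edges of the Hasse diagram of a Higgs branch \cite{BCG}. It is also the part of Beauville's problem on isolated symplectic singularities \cite{Bea} that concerns reductions. In Riemannian terms, it asks which compact $3$-Sasakian manifolds can be obtained by reducing a sphere.

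Earlier results treat particular groups. Finite groups give spherical space forms \cite{Wolf}. Circles give the manifolds of Boyer--Galicki--Mann \cite{BGM94}. Larger tori give many more examples \cite{BGMR,Nam}, but by a mod $2$ obstruction their links have dimension at most $15$ \cite{BGM98}. Boyer--Galicki--Piccinni \cite{BGP} found low-dimensional examples with group $\Sp(1)\times\mathrm{U}(1)$. Recently, Hanany--Kumaran--Liu--Schedler \cite{HKLS} found three new series with group $\Sp(1)$, in unbounded dimension, and gave an argument that this group produces no others. There is a parallel classification for Coulomb branches of unitary quivers \cite{BLMS}. We know of no result for general compact groups. In particular, it was not known whether larger non-abelian groups give further series.

The goal of this paper is to show that they do not, and thereby to solve the problem in all large dimensions. There are two steps.

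First, we improve the local model. A minimal degeneration is only one piece of a linear reduction, and the other pieces may be very singular. We show that, after changing the representation, there are no other pieces. Every minimal degeneration of quaternionic dimension at least two then comes from an action which is free away from the null cone.

Second, we show that in large dimension such an action has a group of rank at most one. Freeness forces each root to pair non-trivially with many weights. It also forces each weight to pair non-trivially with few mutually orthogonal roots. A double count shows that these two conditions are incompatible.

\subsection{Statements of results}

Dimensions of varieties are complex. Let $G$ be a complex reductive group, possibly disconnected, and $(V,\omega)$ a symplectic representation of $G$. We write
\[
\Phi:V\to\g^*,\qquad \Phi(v)(x)=\tfrac12\omega(xv,v)
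\]
for the moment map and $V\red G\coloneqq\Phi^{-1}(0)\git G$ for the reduction. The \defn{null cone} $\cN\s\Phi^{-1}(0)$ is the fibre over $0\in V\red G$.

Let $K$ be a compact group acting on a hyperk\"ahler manifold $M$ with a hyperk\"ahler moment map. Suppose that the action is \defn{integrable}, i.e.\ extends to a holomorphic action of $K_\C$. Let $S'\subsetneq\overline S$ be a stratum of $M\red K$ in the boundary of a stratum $S$, with no stratum in between. Near a point of $S'$, the space $\overline S$ is the product of $S'$ with a finite union of irreducible cones, each smooth away from its vertex (\S\ref{sec:slices}). We call the normalizations of these cones the \defn{elementary slices} of $M\red K$. They have even dimension $2c=\dim S-\dim S'$, and $c$ is their \defn{quaternionic dimension}.

For $c\ge2$, the following reductions are elementary slices of dimension $2c$. We call them the \defn{standard slices}.
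\begin{itemize}
\item[(a)] The flat space $\C^{2c}$, which occurs in $\C^{2c}\times\C^{2c}/S_3$ for the permutation representation of $S_3$ on $\C^{2c}\otimes\C^2$.\footnote{Here $\C^2$ is the standard representation of $S_3$, and the slice is the normalization of the closure of the stratum with stabilizer $S_2$.}
\item[(b)] $\big(\bigoplus_{i=0}^{c}\C_{p_i}\oplus\C_{-p_i}\big)\red\C^*$, where $p_0,\dots,p_c$ are pairwise coprime positive integers.
\item[(c)] $\big(S^k\C^2\oplus(\C^2)^{\oplus m}\big)\red\SL_2$, where $k\in\{1,3,5,7\}$ and $m=c+3-\frac{k+1}2$.
\end{itemize}
The links of (b) are the manifolds of \cite{BGM94}. In (c), the case $k=1$ is the minimal nilpotent orbit closure of $\mathfrak{so}_{c+3}$, and the other three are the series of \cite{HKLS}.

\begin{theorem}\label{thm:main}
Let $X$ be an elementary slice of an integrable hyperk\"ahler quotient, of quaternionic dimension $c\ge100$. Then $X\cong X_0/\Gamma$, where $X_0$ is a standard slice and $\Gamma$ is a finite group acting freely on $X_0\setminus\{0\}$.
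\end{theorem}

The theorem follows from two results on linear actions. We say that $(G,V)$ is a \defn{free pair} if $\Phi^{-1}(0)\setminus\cN$ is non-empty and $G$ acts freely on it. Then $V\red G$ is smooth away from $0$, of dimension $2c=\dim V-2\dim G$. We call $c$ the quaternionic dimension of the pair.

\begin{theorem}\label{thm:model}
Every elementary slice of quaternionic dimension $c\ge2$ is isomorphic to $V\red G$ for a free pair $(G,V)$ such that the scheme $\Phi^{-1}(0)$ is a normal complete intersection.
\end{theorem}

\begin{theorem}\label{thm:rank}
If $(G,V)$ is a free pair of quaternionic dimension $c\ge100$, then $G$ has rank at most one.
\end{theorem}

The identifications for linear actions respect the metrics, so we also obtain the following.

\begin{corollary}\label{cor:sasaki}
Let $K\s\Sp(N)$ be a closed subgroup with quadratic hyperk\"ahler moment map $\mu$. Let $\cS$ be a compact orbit-type stratum of $(\mu^{-1}(0)\cap S^{4N-1})/K$ of real dimension at least $399$. Then the $3$-Sasakian manifold $\cS$ is finitely covered by the link of a standard slice, and $b_2(\cS)\le1$.
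\end{corollary}

This applies in particular to the usual $3$-Sasakian reduction, where $K$ acts freely on $\mu^{-1}(0)\cap S^{4N-1}$.

\begin{remark}
We do not classify the elementary slices with $c<100$, although Theorem \ref{thm:model} applies to those with $c\ge2$. Some lower bound is needed in Theorems \ref{thm:main} and \ref{thm:rank}: there are toric counterexamples with $c\le4$ \cite{BGM98}, and Example \ref{ex:ranktwo} is a free pair with $G=\SL_2\times\SL_2$ and $c=4$. We know no counterexample with $c\ge5$, and we do not expect the constant $100$ to be optimal.
\end{remark}

\begin{remark}
The manifold $M$ enters only through the local model. By Losev's slice theorem \cite{Los}, the same statements hold for Hamiltonian reductions of smooth affine symplectic varieties by reductive groups.
\end{remark}

\subsection{Organization of the paper}

In \S\ref{sec:prelim} we recall the local model and the other results that we use. Theorem \ref{thm:model} is proved in \S\ref{sec:model}. Theorem \ref{thm:rank} and the classification are proved in \S\ref{sec:class}.

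\section{Preliminaries}\label{sec:prelim}

\subsection{Linear reductions}\label{sec:linear}

Let $V$ be a symplectic representation of $G$, and $K\s G$ a maximal compact subgroup. There is a $K$-invariant flat hyperk\"ahler structure on $V$ with complex-symplectic form $\omega$. Let $\mu$ be its quadratic hyperk\"ahler moment map. By the Kempf--Ness theorem, a $G$-orbit in $\Phi^{-1}(0)$ is closed if and only if it meets $\mu^{-1}(0)$. Moreover, $G_v=(K_v)_\C$ for $v\in\mu^{-1}(0)$, and $V\red G=\mu^{-1}(0)/K$; see \cite[\S\S2.4, 4.2]{May}.

The \defn{type} of a point of $V\red G$ is the conjugacy class of the stabilizer of the closed orbit above it. The strata are the connected components of the loci of constant type. They are smooth, locally closed, invariant under scaling, and finite in number.

The differential $d\Phi_v$ is onto exactly when $G_v$ is finite. If a fibre of the quotient map contains a free closed orbit, then it consists of that orbit, since any other orbit in the fibre would have larger dimension. Hence $(G,V)$ is free if and only if $\Phi^{-1}(0)$ has non-zero closed orbits and all of them are free.

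We use the following results of Luna \cite{Lu73,Lu75}. Let $W$ be a representation of a reductive group $H$, and $L\s H$ a reductive subgroup.
\begin{itemize}
\item[(L1)] The map $W^L\git N_H(L)\to W\git H$ is finite.
\item[(L2)] For $v\in W^L$, the orbits of $v$ under $H$, $N_H(L)$ and $Z_H(L)$ are either all closed or all non-closed.
\item[(L3)] The points of $W\git H$ whose type is represented by a subgroup of $L$ form an open set.
\end{itemize}

\subsection{Elementary slices}\label{sec:slices}

The following is a consequence of the holomorphic normal form for the complex moment map.

\begin{theorem}[{Mayrand \cite[Theorems 1.2 and 1.4]{May}}]\label{thm:local}
The orbit-type partition of an integrable hyperk\"ahler quotient $M\red K$ is a stratification. For each $q\in M\red K$, there is a symplectic representation $W_0$ of a reductive group $H$ and a biholomorphism from a neighbourhood of $q$ to a neighbourhood of $0$ in $W_0\red H$. It respects the strata and the holomorphic Poisson brackets.
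\end{theorem}

Let $S'$ and $S$ be adjacent strata as in the introduction, and take $q\in S'$. Write $W_0=W_0^H\oplus W$ with $W$ an invariant complement. Then $W_0\red H=W_0^H\times(W\red H)$. Here $S'$ corresponds to $W_0^H\times\{0\}$, and $S$ corresponds to a union of sets $W_0^H\times\Sigma$, where the $\Sigma$ are strata of $W\red H$.

A non-zero stratum in $\overline\Sigma\setminus\Sigma$ would give a stratum of $M\red K$ strictly between $S'$ and $S$, by the frontier condition. Therefore
\begin{equation}\label{eq:minimal}
\overline\Sigma\setminus\Sigma=\{0\}.
\end{equation}
The elementary slices are thus the normalizations of the cones $\overline\Sigma$, where $\Sigma$ is a stratum of a linear reduction satisfying \eqref{eq:minimal}.

\subsection{Two theorems of Grothendieck}

Let $Z\s\C^n$ be the scheme defined by $e$ homogeneous polynomials of positive degree. We use the following graded forms of \cite[XIII.2.1 and XI.3.14]{SGA}.
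\begin{itemize}
\item[(G1)] If $B\s Z$ is a closed cone with $\dim B\le n-e-2$, then $Z\setminus B$ is connected.
\item[(G2)] If $\dim Z=n-e$ and the singular locus of $Z$ has codimension at least $4$, then $Z$ is factorial.
\end{itemize}

\subsection{Long roots}\label{sec:roots}

A root of a reductive group is \defn{long} if it has maximal length in its simple factor. Let $\beta$ be long, and let $h^\vee$ be the dual Coxeter number of its factor. We need two standard facts.
\begin{itemize}
\item[(R1)] If $\gamma\neq\pm\beta$ is a root, then $|\ip{\gamma,\beta^\vee}|\le1$.
\item[(R2)] Exactly $4h^\vee-6$ roots are not orthogonal to $\beta$.
\end{itemize}

\section{A free model for elementary slices}\label{sec:model}

\subsection{Overview}

We first restrict to the fixed space of the stabilizer of the stratum, as in the construction of its hyperk\"ahler structure \cite{DS}. The stratum then becomes the image of an open and closed subset of $\Phi^{-1}(0)\setminus\cN$. The null cone is isotropic, and hence too small to disconnect $\Phi^{-1}(0)$.

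\subsection{The null cone is isotropic}

The next lemma is the analogue, for arbitrary representations, of the isotropy of Lusztig's nilpotent variety \cite{Lus}.

\begin{lemma}\label{lem:isotropic}
The form $\omega$ vanishes on the smooth locus of every irreducible subvariety of $\cN$. In particular, $\dim\cN\le\frac12\dim V$.
\end{lemma}

\begin{proof}
Let $Z=\Phi^{-1}(0)$. By the Hilbert--Mumford criterion, $\cN$ is a finite union of sets $G\cdot(Z\cap V^+)$, where $V^+$ is the sum of the positive weight spaces of a one-parameter subgroup. Consider the action map $a:G\times(Z\cap V^+)\to V$. It sends a Zariski tangent vector at $(g,v)$ to $g(xv+u)$, where $x\in\g$, $u\in V^+$ and $d\Phi_v(u)=0$. For two such vectors,
\[
\omega(xv,x'v)=\pm\Phi(v)([x,x'])=0,\quad
\omega(xv,u')=d\Phi_v(u')(x)=0,\quad
\omega(u,u')=0.
\]
Thus $a^*\omega$ vanishes on every smooth subvariety. An irreducible subvariety $Y\s\cN$ is dominated by a component of $a^{-1}(Y)$ for some choice of $V^+$. The claim follows by generic smoothness.
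\end{proof}

\begin{corollary}\label{cor:count}
Let $Y\s V$ be a symplectic subspace on which the components of $\Phi$ span an $e$-dimensional space of quadrics. If $\Phi^{-1}(0)\cap Y\s\cN$, then $\frac12\dim Y\le e$.
\end{corollary}

\begin{proof}
The non-empty set $\Phi^{-1}(0)\cap Y$ has dimension at least $\dim Y-e$, and it is isotropic in $Y$.
\end{proof}

\subsection{Proof of the free model}

By \S\ref{sec:slices}, Theorem \ref{thm:model} follows from the next statement.

\begin{proposition}\label{prop:model}
Let $\Sigma$ be a stratum of $W\red H$ of type $(L)$ and dimension $2c\ge4$ satisfying \eqref{eq:minimal}. Put $V=W^L$ and $G=N_H(L)/L$. Then $(G,V)$ is a free pair, and its zero fibre $Z=\Phi^{-1}(0)$ is a normal complete intersection. The natural map $\rho:V\red G\to W\red H$ is a bijective normalization of $\overline\Sigma$. It identifies $(V\red G)\setminus\{0\}$ with $\Sigma$ as hyperk\"ahler cones.
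\end{proposition}

\begin{proof}
On $W^L$, the moment map of $H$ takes values in the $L$-invariant part of the annihilator of $\operatorname{Lie}(L)$. This space is $\g^*$, and the restriction is the moment map $\Phi$ of $(G,V)$. So $\rho$ is well defined. It is finite by (L1), and $\rho^{-1}(0)=\{0\}$ by (L2).

Let $\Sigma'=\rho^{-1}(\Sigma)$. By (L2), a point of $\Sigma'$ is represented by a vector $v\in W^L$ whose $H$-orbit is closed and of type $(L)$. Then $H_v=L$, so $G_v$ is trivial. Every point of $\Sigma$ is represented by such a vector. Two such vectors in the same $H$-orbit differ by an element of $N_H(L)$. Hence $\rho:\Sigma'\to\Sigma$ is bijective.

The type of each point in the image of $\rho$ is represented by a group containing $L$. So, by (L3), the points of $V\red G$ whose image has type $(L)$ form an open set, and $\Sigma'$ is open. By \eqref{eq:minimal}, $\Sigma'\cup\{0\}=\rho^{-1}(\overline\Sigma)$ is closed. Therefore the preimage $P\s Z$ of $\Sigma'$ is a non-empty open and closed subset of $Z\setminus\cN$.

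The group $G$ acts freely on $P$. Thus the scheme $Z$ is smooth along $P$, of dimension $d=\dim V-\dim G$, and $2c=\dim V-2\dim G$. Lemma \ref{lem:isotropic} gives
\begin{equation}\label{eq:codim}
\dim\cN\le\tfrac12\dim V=d-c\le d-2.
\end{equation}
Since $Z$ is defined by $\dim G$ quadrics, (G1) shows that $Z\setminus\cN$ is connected. Hence $Z\setminus\cN=P$, and the pair is free.

Every component of $Z$ has dimension at least $d$, so none lies in $\cN$. It follows that $Z$ is an irreducible complete intersection. By \eqref{eq:codim} it is smooth in codimension one, so it is normal by Serre's criterion (cf.\ \cite[\S3]{KLS}). Then $V\red G$ is normal, and $\rho$ is a finite bijection onto $\overline\Sigma$. The last assertion holds because the hyperk\"ahler structure of $\Sigma$ is by construction the one obtained by reducing the fixed space of the stabilizer \cite[\S2.5]{May}.
\end{proof}

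We also record a test for freeness.

\begin{lemma}\label{lem:test}
Suppose that $\dim V>2\dim G$, and that $V^g\red Z_G(g)$ is a point for every $g\in G$ of prime order. Then $(G,V)$ is free.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:count} with $Y=V$, we have $\Phi^{-1}(0)\ne\cN$. Suppose that a non-zero closed orbit $G\cdot v\s\Phi^{-1}(0)$ is not free. Then the reductive group $G_v$ contains an element $g$ of prime order. By (L2), $v$ gives a non-zero point of $V^g\red Z_G(g)$, a contradiction.
\end{proof}

\section{Classification of free pairs}\label{sec:class}

If $(G,V)$ is free, then so is $(G^\circ,V)$, with the same quaternionic dimension. In \S\S\ref{sec:basic}--\ref{sec:double}, we therefore let $(G,V)$ be a free pair with $G$ connected. Let $T$ be a maximal torus, $r$ its dimension, and $R$ the set of roots. Then
\begin{equation}\label{eq:N}
N\coloneqq\tfrac12\dim V=r+|R|+c.
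\end{equation}

\subsection{The basic inequality}\label{sec:basic}

A \defn{weight plane} is a two-dimensional $T$-stable symplectic subspace of $V$. Its weights have the form $\pm\lambda$. Every $T$-stable symplectic subspace $Y$ is an orthogonal sum of $n(Y)\coloneqq\frac12\dim Y$ weight planes. We fix such a decomposition of $V$.

Let $\rk Y$ be the rank of the set of weights of $Y$. Let $R(Y)$ be the set of roots $\beta$ such that the component of $\Phi$ along the root space $\g_{-\beta}$ is not identically zero on $Y$. Each element of $R(Y)$ is a sum of two weights of $Y$.

\begin{lemma}\label{lem:basic}
Suppose that a non-trivial element of $T$ acts trivially on $Y$, as is the case when $\rk Y<r$. Then
\[
n(Y)\le\rk Y+|R(Y)|.
\]
\end{lemma}

\begin{proof}
By freeness, $\Phi^{-1}(0)\cap Y\s\cN$. The components of $\Phi$ along $\operatorname{Lie}(T)$ span at most $\rk Y$ quadrics on $Y$. Now apply Corollary \ref{cor:count}.
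\end{proof}

\begin{corollary}\label{cor:margin}
Let $\alpha$ be a long root in a simple factor with dual Coxeter number $h^\vee$. At least $c+4h^\vee-5$ of the $N$ weight planes have weights not orthogonal to $\alpha$.
\end{corollary}

\begin{proof}
Let $Y$ be the sum of the other planes. Then $\rk Y\le r-1$, and $|R(Y)|\le|R|-(4h^\vee-6)$ by (R2). Combine Lemma \ref{lem:basic} with \eqref{eq:N}.
\end{proof}

\subsection{Groups of rank one}

The next result recovers the lists of \cite{BGM94} and \cite{HKLS}. We include the short proof.

\begin{proposition}\label{prop:rankone}
The free pairs with $G$ connected of rank one and $c\ge2$ are exactly those defining the standard slices \textup{(b)} and \textup{(c)}.
\end{proposition}

\begin{proof}
A plane of weight zero would violate Lemma \ref{lem:basic}. This excludes $\mathrm{PGL}_2$, and excludes the summands $S^k\C^2$ with $k$ even when $G=\SL_2$.

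Let $G=\C^*$. The sum $Y$ of two planes has $n(Y)=2>\rk Y$. So it is not fixed by a non-trivial element, which means that the two weights are coprime.

Let $G=\SL_2$ and let $t\in T$ have order $3$. Then $R(V^t)$ is empty, so $V^t$ contains at most one plane. The weight $3$ occurs in $S^k\C^2$ for each odd $k\ge3$, and the weight $9$ occurs for each odd $k\ge9$. Hence at most one summand has $k\ge3$, and it has $k\le7$.

Conversely, take a pair in (b) or (c), and let $g\in T$ have prime order. Either $V^g=0$, or $V^g$ is a single plane of non-zero weight and $Z_G(g)=T$. The reduction of $V^g$ is a point in both cases, so Lemma \ref{lem:test} applies.
\end{proof}

\subsection{Torsion elements and the centre}

Counting elements of finite order, as was done for tori in \cite{BGM98}, shows that the rank is large when $c$ is.

\begin{lemma}\label{lem:torsion}
If $r=2$, then $c\le6$. If $r\ge3$, then $c\le2r$.
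\end{lemma}

\begin{proof}
Choose $t$ uniformly among the $3^r-1$ elements of order $3$ in $T$. Lemma \ref{lem:basic} gives
\[
n(V^t)\le r+\#\{\beta\in R:\beta(t)=1\}.
\]
Put $p=(3^{r-1}-1)/(3^r-1)$. A character of $T$ is trivial on $t$ with probability $1$ if it is divisible by $3$, and with probability $p$ otherwise. No root $\beta$ is divisible by $3$, since $\ip{\beta,\beta^\vee}=2$. Taking expectations, we get $pN\le r+p|R|$. By \eqref{eq:N},
\[
c\le\frac rp-r=2r+\frac{2r}{3^{r-1}-1}.
\]
The last fraction equals $2$ for $r=2$, and is less than $1$ for $r\ge3$.
\end{proof}

The representation $V$ is an orthogonal sum of subrepresentations, each of which is either irreducible or of the form $T^*U=U\oplus U^*$ with $U$ irreducible and isotropic. We fix such a decomposition, and call the summands of the second kind \defn{cotangent summands}.

\begin{lemma}\label{lem:contract}
Suppose that $r\ge1$ and $V=V'\oplus T^*\C_\chi$ for a character $\chi$ of $G$. Then $G'=(\ker\chi)^\circ$ has rank $r-1$, and $(G',V')$ is a free pair of quaternionic dimension $c$.
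\end{lemma}

\begin{proof}
The character $\chi$ is non-trivial, because freeness gives $V^G=0$. So $G'$ has rank $r-1$, and $\dim V'=2\dim G'+2c$. By Corollary \ref{cor:count}, the zero fibre of $(G',V')$ has a non-zero closed orbit.

Choose the data of \S\ref{sec:linear} compatibly with the splitting, and put $K'=K\cap G'$. Any non-zero closed orbit in the zero fibre of $(G',V')$ contains a zero $v'$ of the hyperk\"ahler moment map of $K'$. Then $\mu(v')$ lies in $\operatorname{Lie}(K')^\circ\otimes\R^3$, where the annihilator $\operatorname{Lie}(K')^\circ$ is the line spanned by $d\chi$. The restriction of $\mu$ to $T^*\C_\chi\cong\H$ is onto this space. Hence $\mu(v'+u)=0$ for some $u\in T^*\C_\chi$.

The vector $v'+u$ has a non-zero closed orbit in $\Phi^{-1}(0)$, and it is fixed by $G'_{v'}$. Therefore $G'_{v'}$ is trivial.
\end{proof}

\begin{lemma}\label{lem:centre}
Suppose that $r\ge6$, and that no cotangent summand has $\dim U=1$. If $G$ has $a$ simple factors and its centre has dimension $z$, then $z\le3a$.
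\end{lemma}

\begin{proof}
The action is faithful, and the connected centre acts trivially on the irreducible summands, which are self-dual. Thus there are at least $z$ cotangent summands. Each of them is non-trivial for some simple factor. It suffices to show that a simple factor cannot act non-trivially on four of them, say $T^*U_1,\dots,T^*U_4$.

Let $\alpha$ be a root of that factor. Each $U_i$ contains two weight vectors whose weights differ by $\alpha$. Let $Y$ be spanned by these eight vectors and by dual weight vectors in the $U_i^*$. Then $n(Y)=8$ and $\rk Y\le5$. On $T^*U_i$, the moment map is given up to sign by the pairings $\ip{u^*,xu}$, so $R(Y)\s\{\pm\alpha\}$. This contradicts Lemma \ref{lem:basic}.
\end{proof}

\subsection{Forbidden configurations of weights}\label{sec:forbidden}

In this subsection we assume that $r\ge6$. The configuration in the last proof is that of the affine quiver $\widetilde D_4$. It can also occur inside a single summand.

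\begin{lemma}\label{lem:star}
There do not exist a root $\alpha$ and weights $\lambda_1,\dots,\lambda_4$ of $V$, all non-orthogonal to $\alpha$, such that none of the vectors
\[
\lambda_i+\lambda_j\quad(i\le j),\qquad \lambda_i-\lambda_j\quad(i<j)
\]
is congruent modulo $\Q\alpha$ to a root or to zero.
\end{lemma}

\begin{proof}
Suppose that they exist. For each $i$, one of $\lambda_i\pm\alpha$ is a weight; call it $\lambda_i'$. The sixteen weights $\pm\lambda_i,\pm\lambda_i'$ are distinct. Choose a weight plane for each opposite pair, and let $Y$ be the sum of these planes. Then $n(Y)=8$ and $\rk Y\le5$. By hypothesis, the only roots that are sums of two weights of $Y$ are $\pm\alpha$. This contradicts Lemma \ref{lem:basic}.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $\alpha,\beta_1,\beta_2,\beta_3$ be mutually orthogonal roots, with the $\beta_i$ long. A weight $\lambda$ of $V$ that is orthogonal to none of them lies in their span. In particular, no weight is non-orthogonal to five mutually orthogonal long roots.
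\end{lemma}

\begin{proof}
Suppose that $\lambda$ is not in the span. Let $s_i$ be the reflection in $\beta_i$. We check the conditions of Lemma \ref{lem:star} for the weights
\[
\lambda,\quad s_1s_2\lambda,\quad s_1s_3\lambda,\quad s_2s_3\lambda.
\]
All four are non-orthogonal to $\alpha$. Note that adding a multiple of $\alpha$ does not change the pairings with the $\beta_i^\vee$.

The difference of two distinct weights in the list has non-zero even pairing with two of the $\beta_i^\vee$. By (R1), it is not congruent to a root or to zero.

The sum of two weights in the list, distinct or not, has non-zero even pairing with some $\beta_i^\vee$. So it is not congruent to zero, and by (R1) the only roots to which it could be congruent are $\pm\beta_i$. But this sum is congruent to $2\lambda$ modulo the span of $\alpha,\beta_1,\beta_2,\beta_3$, so it lies outside that span. This contradicts Lemma \ref{lem:star}.

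The last assertion follows because a vector in the span of four of the five roots is orthogonal to the fifth.
\end{proof}

Call a simple factor of $G$ \defn{large} if it has type $A_{\ell-1}$, $B_\ell$, $C_\ell$ or $D_\ell$ with $\ell\ge11$, and \defn{small} otherwise. We write the component of a weight in a large factor as $x_1e_1+\dots+x_\ell e_\ell$ in the usual coordinates. In type $A$, the $x_j$ are defined up to a common constant.

\begin{lemma}\label{lem:four}
In each large factor, a weight of $V$ has at most four non-zero coordinates. In type $A$, this holds for a unique choice of the constant. The coordinates are then integers.
\end{lemma}

\begin{proof}
We use the last assertion of Lemma \ref{lem:cube}.

In type $C$, five non-zero coordinates would give five orthogonal long roots $2e_j$ that are not orthogonal to the weight. In types $B$ and $D$, match five non-zero coordinates $x_j$ with five other distinct coordinates $x_{j'}$. For each pair, one of the long roots $e_j\pm e_{j'}$ is not orthogonal to the weight, and we get the same contradiction.

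In type $A$, take a largest possible family of disjoint pairs $\{j,j'\}$ with $x_j\ne x_{j'}$. It has at most four members. The remaining coordinates, of which there are at least two, have a common value. Each pair contains this value, since otherwise it could be replaced by two pairs. So this value occurs at least $\ell-4>\ell/2$ times, and we normalize it to be zero.

In all types, the differences $x_j-x_{j'}$ are integers and some coordinate is zero.
\end{proof}

Let $b(\lambda)$ be the total number of non-zero coordinates of $\lambda$ in all large factors.

\begin{proposition}\label{prop:degree}
Every weight $\lambda$ of $V$ satisfies $b(\lambda)\le2$. Moreover, a set of mutually orthogonal long roots in the small factors contains at most $4-2b(\lambda)$ roots that are not orthogonal to $\lambda$.
\end{proposition}

\begin{proof}
For $b(\lambda)=0$, this is the last assertion of Lemma \ref{lem:cube}.

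Let $b(\lambda)=1$, with non-zero coordinate $x_j$. Put $\alpha=e_j-e_{j'}$ for some $j'\ne j$ in the same factor. The component $x_je_j$ is not a multiple of $\alpha$, even up to a constant in type $A$. So Lemma \ref{lem:cube} excludes three orthogonal long roots in the small factors that are all non-orthogonal to $\lambda$.

Now let $b(\lambda)\ge2$, and choose two non-zero coordinates $x$ and $y$. Suppose that $\lambda$ has a third non-zero coordinate $x_j$, or that it is non-orthogonal to a root of a small factor. In the first case, put $\alpha=e_j-e_{j'}$, where $j'$ is a zero position of the same factor. In the second case, let $\alpha$ be that root. We derive a contradiction.

Each large factor has at least $\ell-5\ge6$ zero positions not involved in $\alpha$. By exchanging $x$ and $y$ with such zeros, we obtain four Weyl conjugates $\lambda_1,\dots,\lambda_4$ of $\lambda$ in which $x$ and $y$ occupy four disjoint pairs of positions. All other entries stay in place, so the $\lambda_i$ are non-orthogonal to $\alpha$. Consider the eight positions just used. Adding a multiple of $\alpha$ does not affect them.

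If $x$ and $y$ belong to different factors, then each vector in Lemma \ref{lem:star} has, in both factors, a zero and a non-zero entry among these positions. It therefore has non-zero components in two simple factors, and is not congruent to a root or to zero.

If $x$ and $y$ belong to the same factor, then on the eight positions:
\begin{itemize}
\item $\lambda_i\pm\lambda_j$, for $i\ne j$, has four non-zero entries and four zeros;
\item $2\lambda_i$ has two non-zero even entries and six zeros.
\end{itemize}
A root has at most two non-zero entries, and if it has two then they are $\pm1$. In type $A$, the presence of at least three zeros rules out a shift by a non-zero constant. So again none of these vectors is congruent to a root or to zero. This contradicts Lemma \ref{lem:star}.
\end{proof}

\subsection{The double count}\label{sec:double}

We now compare Proposition \ref{prop:degree} with Corollary \ref{cor:margin}. For quivers, the comparison amounts to the familiar computation with the Tits form, in which one subtracts a coordinate vector from a dimension vector (cf.\ \cite{CB}).

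\begin{proof}[Proof of Theorem \ref{thm:rank}]
Suppose that there is a free pair with $G$ connected, $c\ge100$ and $r\ge2$. Choose one with $r$ minimal. By Lemma \ref{lem:torsion}, we have $c\le2r$ and $r\ge50$. By Lemma \ref{lem:contract} and minimality, no cotangent summand has $\dim U=1$.

Let $G_1,\dots,G_a$ be the simple factors of $G$, with ranks $r_i$ and dual Coxeter numbers $h_i^\vee$. Let $z$ be the dimension of the centre. Lemma \ref{lem:centre} gives $z\le3a$, and in particular $a\ge1$.

For each $i$, we choose a set $\Pi_i$ of mutually orthogonal long roots of $G_i$ and a number $w_i$.
\begin{itemize}
\item If $G_i$ is large, let $w_i=1$. In type $C$, take $\Pi_i=\{2e_1,\dots,2e_\ell\}$. In the other types, take $\Pi_i=\{e_{2j-1}-e_{2j}:2j\le\ell\}$.
\item If $G_i$ is small, let $w_i=\frac12$ and take $\Pi_i$ as large as possible. It has $\lceil l/2\rceil$ elements in type $A_l$, $2\lfloor l/2\rfloor$ in types $B_l$ and $D_l$, and $l$ in type $C_l$. It has $1,4,4,7,8$ elements in types $G_2,F_4,E_6,E_7,E_8$, respectively.
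\end{itemize}
In a large factor, the chosen roots involve disjoint sets of coordinates. Proposition \ref{prop:degree} therefore gives, for every weight $\lambda$,
\[
\sum_i w_i\,\#\{\alpha\in\Pi_i:\ip{\lambda,\alpha^\vee}\ne0\}
\le b(\lambda)+\tfrac12\big(4-2b(\lambda)\big)=2.
\]
Sum this over the $N$ weight planes, and apply Corollary \ref{cor:margin} to each $\alpha\in\Pi_i$. With $u_i\coloneqq w_i|\Pi_i|$, we obtain
\[
\sum_iu_i(c+4h_i^\vee-5)\le2N=2c+2z+2\sum_i\dim G_i.
\]
On the left, use $c\ge100$. On the right, use $c\le2r=2z+2\sum_ir_i$ and $z\le3a$. The result is
\begin{equation}\label{eq:final}
\sum_{i=1}^au_i(4h_i^\vee+95)\le\sum_{i=1}^a(2\dim G_i+4r_i+18).
\end{equation}
The table gives a lower bound for each term on the left of \eqref{eq:final}, and the value of the corresponding term on the right.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
\text{type}&h^\vee&u\ge&\text{left}\ge&\text{right}\\\hline
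A_1&2&1/2&51.5&28\\
A_l,\ 2\le l\le9&l+1&l/4&l(4l+99)/4&2l^2+8l+18\\
A_l,\ l\ge10&l+1&l/2&l(4l+99)/2&2l^2+8l+18\\
B_l,\ l\ge3&2l-1&(l-1)/2&(l-1)(8l+91)/2&4l^2+6l+18\\
C_l,\ 2\le l\le10&l+1&l/2&l(4l+99)/2&4l^2+6l+18\\
C_l,\ l\ge11&l+1&l&l(4l+99)&4l^2+6l+18\\
D_l,\ l\ge4&2l-2&(l-1)/2&(l-1)(8l+87)/2&4l^2+2l+18\\
G_2&4&1/2&55.5&54\\
F_4&9&2&262&138\\
E_6&12&2&286&198\\
E_7&18&7/2&584.5&312\\
E_8&30&4&860&546
\end{array}
\]
In every row, the left entry is strictly larger than the right one. Indeed, in the two rows with a bounded range of $l$, the difference is concave and is positive at both ends. In the four unbounded rows, it is an increasing linear function of $l$ and is positive at the first value. This contradicts \eqref{eq:final}.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:model}, $X\cong V\red G$ for a free pair of quaternionic dimension $c$. By Theorem \ref{thm:rank}, the identity component $G^\circ$ is trivial or has rank one. By Proposition \ref{prop:rankone}, $X_0=V\red G^\circ$ is a standard slice. Finally, $X=X_0/\Gamma$ with $\Gamma=G/G^\circ$. This group acts freely on $X_0\setminus\{0\}$, because $G$ acts freely on $\Phi^{-1}(0)\setminus\cN$.
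\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sasaki}]
If the points of $\cS$ have stabilizer $K$, then $\cS$ is a round sphere. Otherwise, the open cone over $\cS$ is a stratum $\Sigma$ of $\H^N\red K$ satisfying \eqref{eq:minimal}, with $4c-1=\dim_\R\cS$. So $c\ge100$. Proposition \ref{prop:model} identifies $\Sigma$ with $X\setminus\{0\}$ as a hyperk\"ahler cone, where $X=V\red G$ and $(G,V)$ is free. The previous proof now gives the covering, which is a local isomorphism of hyperk\"ahler cones.

By \eqref{eq:codim} and (G2), $\Phi^{-1}(0)$ is factorial. Thus $P=\Phi^{-1}(0)\setminus\cN$ has trivial Picard group and only constant units. Since $P\to X\setminus\{0\}$ is a principal $G$-bundle, we get $\Cl(X)\cong\operatorname{Hom}(G,\C^*)$. This group has rank at most one.

The twistor space $\mathcal Z=(X\setminus\{0\})/\C^*$ is a Fano orbifold \cite{BG}, so $b_2(\mathcal Z)=\rk\Cl(\mathcal Z)=\rk\Cl(X)+1$. The Gysin sequence of $\cS\to\mathcal Z$ then gives $b_2(\cS)=\rk\Cl(X)\le1$.
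\end{proof}

\subsection{An example of rank two}

In low dimensions, Theorem \ref{thm:rank} fails even for semisimple groups.

\begin{example}\label{ex:ranktwo}
Let $G=\SL_2\times\SL_2$, and write $(i,j)$ for its irreducible representation $\C^i\otimes\C^j$. Put
\[
V=(2,3)\oplus(3,2)\oplus(2,1)^{\oplus2}\oplus(1,2)^{\oplus2}.
\]
Then $\dim V=2\dim G+8$. We check with Lemma \ref{lem:test} that this is a free pair, with $c=4$.

First, $(\C^2\otimes\C^m)\red\SL_2$ is a point for $m\le3$. Indeed, a zero of the moment map is a linear map $\C^2\to\C^m$ with isotropic image. It has rank at most one, so its $2\times2$ minors vanish, and these generate the invariants.

Let $g=(s,t)\in T$ have prime order. By the symmetry of the two factors, there are four cases.
\begin{itemize}
\item If $g=(-1,-1)$, then $V^g=0$.
\item If $g=(1,-1)$, then $V^g=\C^2\otimes\C^5$. Its reduction by the first factor is the minimal orbit closure $\C^4/\{\pm1\}$ of $\mathfrak{so}_5$. The second factor acts through $\mathrm{SO}_3\s\mathrm{SO}_5$, hence on $\C^4$ as $\C^2\otimes\C^2$. So the reduction is a point.
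\item If $s=1$ and $t$ has odd order, then $V^g=\C^2\otimes\C^3$, and already its reduction by the first factor is a point.
\item If $s,t\ne1$ have odd order, then $Z_G(g)=T$. The space $V^g$ contains at most one of the planes of weights $(1,\pm2)$, at most one of those of weights $(2,\pm1)$, and no other plane. These weights are linearly independent, so $V^g\red T$ is a point.
\end{itemize}
\end{example}

\begin{thebibliography}{99}

\bibitem{Bea} A.~Beauville, \emph{Symplectic singularities}, Invent. Math. \textbf{139} (2000), 541--549.

\bibitem{BCG} A.~Bourget, S.~Cabrera, J.~F. Grimminger, A.~Hanany, M.~Sperling, A.~Zajac and Z.~Zhong, \emph{The Higgs mechanism --- Hasse diagrams for symplectic singularities}, JHEP \textbf{01} (2020), 157.

\bibitem{BLMS} A.~Bourget, Q.~Lamouret, S.~Moura Soys\"uren and M.~Sperling, \emph{Classifying isolated symplectic singularities via 3d $\mathcal N=4$ Coulomb branches}, arXiv:2504.05373.

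\bibitem{BG} C.~P. Boyer and K.~Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem{BGM94} C.~P. Boyer, K.~Galicki and B.~M. Mann, \emph{The geometry and topology of $3$-Sasakian manifolds}, J. Reine Angew. Math. \textbf{455} (1994), 183--220.

\bibitem{BGM98} C.~P. Boyer, K.~Galicki and B.~M. Mann, \emph{A note on smooth toral reductions of spheres}, Manuscripta Math. \textbf{95} (1998), 149--158.

\bibitem{BGMR} C.~P. Boyer, K.~Galicki, B.~M. Mann and E.~G. Rees, \emph{Compact $3$-Sasakian $7$-manifolds with arbitrary second Betti number}, Invent. Math. \textbf{131} (1998), 321--344.

\bibitem{BGP} C.~P. Boyer, K.~Galicki and P.~Piccinni, \emph{$3$-Sasakian geometry, nilpotent orbits, and exceptional quotients}, Ann. Global Anal. Geom. \textbf{21} (2002), 85--110.

\bibitem{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

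\bibitem{DS} A.~Dancer and A.~Swann, \emph{The geometry of singular quaternionic K\"ahler quotients}, Internat. J. Math. \textbf{8} (1997), 595--610.

\bibitem{FJLS} B.~Fu, D.~Juteau, P.~Levy and E.~Sommers, \emph{Generic singularities of nilpotent orbit closures}, Adv. Math. \textbf{305} (2017), 1--77.

\bibitem{SGA} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)}, North-Holland, 1968.

\bibitem{HKLS} A.~Hanany, G.~Kumaran, D.~Liu and T.~Schedler, \emph{New symplectic singularities from $SU(2)$ gauge theories}, arXiv:2608.06451.

\bibitem{KLS} D.~Kaledin, M.~Lehn and C.~Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006), 591--614.

\bibitem{KP} H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. \textbf{57} (1982), 539--602.

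\bibitem{Los} I.~V. Losev, \emph{Symplectic slices for actions of reductive groups}, Sb. Math. \textbf{197} (2006), 213--224.

\bibitem{Lu73} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem{Lu75} D.~Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. \textbf{29} (1975), 231--238.

\bibitem{Lus} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem{May} M.~Mayrand, \emph{Stratification of singular hyperk\"ahler quotients}, arXiv:1807.05992.

\bibitem{Nam} Y.~Namikawa, \emph{A remark on isolated symplectic singularities with trivial local fundamental group}, 2023.

\bibitem{Wolf} J.~A. Wolf, \emph{Spaces of constant curvature}, 6th ed., AMS Chelsea, 2011.

\end{thebibliography}

\end{document}
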